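\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eqdef}{:=}
\DeclareMathOperator{\expect}{\mathbb{E}}
\newcommand{\nnreal}{\mathbb{R}_{\ge 0}}
\newcommand{\bernoulli}{\tilde{\mathrm{B}}}
\newcommand{\family}{\mathcal{Q}_{c,p}}
\newcommand{\avg}{\mathcal{T}}

\begin{document}

\title{A Short Proof of Maximin Optimality in Online Power Control for Energy Harvesting Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Yang and Chen that identifies a maximin optimal online power control policy for a battery limited energy harvesting transmitter, with Bernoulli arrivals as the worst case.
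The proof uses one concave function, the value of a deterministic energy allocation problem.
A chord inequality handles energy arrivals, a tangent inequality handles energy consumption, and a telescoping sum gives both sides of the saddle point.
The convexity condition in the original regularity hypothesis is never used, so the theorem holds for every strictly concave differentiable reward function.
\end{abstract}

\section{Introduction}

A transmitter that runs on harvested energy must decide how much of its battery to spend before it knows when the battery will be refilled.
The best online decision rule is described by a Bellman equation, which involves the whole energy arrival distribution and can seldom be solved in closed form (see \cite{survey,monograph} for surveys).
This has led to a search for policies that depend on the mean arrival alone.

Shaviv and \"{O}zg\"{u}r \cite{SO} showed that spending a fixed fraction of the stored energy is near optimal over the additive white Gaussian noise (AWGN) channel, by proving that Bernoulli arrivals are the worst case for that policy.
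Arafa, Baknina, and Ulukus \cite{ABU} treated more general rewards.
Yang and Chen \cite{YC} then found an explicit policy $\omega$ whose worst-case performance is the best possible, for a class of reward functions that they call regular.
Recent studies of linear and clipped affine policies \cite{linear,clipped} use $\omega$ as a benchmark and refer to \cite{YC} for its maximin optimality.

The proof in \cite{YC}, which is the only one known to us,\footnote{We have not had access to the full text of the monograph \cite{monograph}.} has two separate halves.
One shows that $\omega$ is optimal for Bernoulli arrivals.
It combines an existence theorem for Markov decision processes under the Doeblin condition \cite{kurano}, a renewal formula for the reward, and the Karush--Kuhn--Tucker conditions of an infinite-dimensional program.
The other shows that Bernoulli arrivals are the worst case for $\omega$.
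It deduces from regularity that $\omega$ is concave, and then carries concavity of the expected future reward through a backward induction, together with an almost-everywhere bound on its derivative.

Our observation is that concavity of the policy is not needed.
What is needed is concavity of the largest discounted reward obtainable from a given stock of energy, and this is automatic for the value of a concave program.
Since $\omega$ makes the first move of an optimal allocation at every battery level, this one function proves both halves at once, and none of the steps listed above is required.

The tools themselves are classical.
The allocation problem is the cake-eating problem of economics, and it is the program solved for Bernoulli arrivals in \cite{SO,ABU,YC}.
The relative value function for such arrivals is also studied in \cite{clipped}, where approximations of it are combined with worst-case analysis to design policies.
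The chord inequality is the Edmundson--Madansky bound \cite{madansky}, used for battery models in \cite[Lemma~2]{SO}.
The telescoping sum is the usual verification argument for average-reward problems \cite[Th.~6.1]{ABFGM}, applied against an adversary as in robust dynamic programming \cite{iyengar}.
Our contribution is to combine them into a proof of the maximin theorem; everything we use from them is proved below.

Sec.~\ref{sec:main} describes the model and states the theorem.
The whole proof is in Secs.~\ref{sec:arrival}--\ref{sec:saddle}.
Sec.~\ref{sec:further} records some by-products, one of which is proved in the appendix, and Sec.~\ref{sec:conclusion} concludes.

We write $a\wedge b$ for $\min\{a,b\}$, $(a)_+$ for $\max\{a,0\}$, and $X^t$ for $(X_1,\ldots,X_t)$.
Empty sums are zero.

\section{Problem Formulation and Main Results}\label{sec:main}

The model is that of \cite{YC}.
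Fix a battery capacity $c>0$ and a mean-to-capacity ratio $p\in(0,1)$, and put
\[
q\eqdef 1-p.
\]
In slot $t\ge1$, energy $X_t\ge0$ arrives and then energy $U_t$ is consumed.
The battery levels $B_{t^-}$ and $B_t$ just before and just after the arrival obey
\[
B_t=(B_{t^-}+X_t)\wedge c,\qquad B_{(t+1)^-}=B_t-U_t,
\]
with $B_{1^-}=0$.
An admissible online policy $\pi$ is a sequence of measurable rules $U_t=\pi_t(X^t)$ that always keep $0\le U_t\le B_t$, and $\Pi$ is the set of such policies.
A Borel function $\sigma$ with $0\le\sigma(x)\le x$ defines the stationary policy $U_t=\sigma(B_t)$.

\begin{definition}
A reward function is a map $r:\nnreal\to\nnreal$ that vanishes at $0$ and is nondecreasing, concave, and Lipschitz.
\end{definition}

The main example is the rate of an AWGN channel with coefficient $\gamma>0$,
\begin{equation}\label{eq:awgn}
r(u)=\tfrac12\ln(1+\gamma u).
\end{equation}
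When the $X_t$ are i.i.d.\ with distribution $Q$, the performance of $\pi$ is measured by
\[
\avg(\pi,Q)\eqdef\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\expect r(U_t).
\]

\begin{definition}
Let $\family$ be the set of distributions on $[0,c]$ with mean $pc$.
Its Bernoulli member $\bernoulli_p$ has mass $q$ at $0$ and mass $p$ at $c$.
A policy is maximin optimal for $\family$ if it maximizes $\inf_{Q\in\family}\avg(\pi,Q)$ over $\pi\in\Pi$.
\end{definition}

Suppose that $r$ is strictly concave and differentiable.
Then $r'$ is finite, continuous, strictly decreasing, and positive on $\nnreal$.
Hence
\[
\kappa_s(y)\eqdef r'^{-1}(sr'(y))
\]
is defined whenever $s\ge1$ and $sr'(y)\le r'(0)$.
In \cite{YC}, such an $r$ is called \emph{regular} if, in addition, every $\kappa_s$ with $s>1$ is convex.
Put
\[
L(y)\eqdef\frac{\ln(r'(y)/r'(0))}{\ln q}\ge0,
\]
and let $M(y)\eqdef\lceil L(y)\rceil$ and $\tilde M(y)\eqdef\lfloor L(y)\rfloor+1$.

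For regular $r$, the following is the main theorem of \cite{YC}.

\begin{theorem}\label{th:main}
Let $r$ be a strictly concave and differentiable reward function.
\begin{enumerate}
\item The two sums in
\begin{equation}\label{eq:eta}
\eta(y)\eqdef\sum_{i=1}^{M(y)}\kappa_{1/q^{i-1}}(y)
=\sum_{i=1}^{\tilde M(y)}\kappa_{1/q^{i-1}}(y)
\end{equation}
agree, $\eta$ is a continuous increasing bijection of $\nnreal$, and $\omega\eqdef\eta^{-1}$ is a stationary policy.

\item For all $\pi\in\Pi$ and $Q\in\family$,
\begin{equation}\label{eq:saddle}
\avg(\pi,\bernoulli_p)\le\avg(\omega,\bernoulli_p)\le\avg(\omega,Q).
\end{equation}
Thus $\omega$ is maximin optimal for $\family$, and $\bernoulli_p$ is least favorable for it.

\item For the reward \eqref{eq:awgn},
\[
\omega(x)=\frac1\gamma\left[\frac{p(\gamma x+N)}{1-q^{N}}-1\right],
\]
where $N$ is the least positive integer $m$ such that
\begin{equation}\label{eq:test}
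[1+p(\gamma x+m)]\,q^m<1.
\end{equation}
\end{enumerate}
\end{theorem}

\section{A Direct Proof of Maximin Optimality}\label{sec:proof}

An \emph{allocation} of $x\ge0$ is a nonnegative sequence $(z_i)_{i\ge0}$ with sum at most $x$.
Let
\begin{equation}\label{eq:V}
V(x)\eqdef\sup\sum_{i\ge0}q^i r(z_i),
\end{equation}
where the supremum is over all allocations of $x$.
Clearly $V$ is nondecreasing and $0\le V(x)\le r(x)/p$, so $V(0)=0$.
It is also concave: a convex combination of allocations of $x$ and $x'$ is an allocation of the same combination of $x$ and $x'$, and the sum in \eqref{eq:V} is concave in $(z_i)$.
Choosing $z_0=u$ first and the remaining terms afterwards gives
\begin{equation}\label{eq:split}
V(x)=\sup_{0\le u\le x}\,[r(u)+qV(x-u)].
\end{equation}

We follow the value of $V$ at the battery level through one time slot, first across the arrival and then across the consumption.

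\subsection{Energy Arrivals and the Bernoulli Distribution}\label{sec:arrival}

\begin{lemma}[cf.\ {\cite[Lemma~2]{SO}}]\label{le:chord}
If $b\in[0,c]$ and $X$ has distribution $Q\in\family$, then
\[
\expect V((b+X)\wedge c)\ge qV(b)+pV(c),
\]
with equality for $Q=\bernoulli_p$.
\end{lemma}

\begin{IEEEproof}
Let $\theta=X/c\in[0,1]$.
The number $(1-\theta)b+\theta c$ is at most $b+X$ and at most $c$.
As $V$ is nondecreasing and concave,
\begin{equation}\label{eq:chord}
V((b+X)\wedge c)\ge(1-\theta)V(b)+\theta V(c),
\end{equation}
with equality when $\theta\in\{0,1\}$.
Now use $\expect\theta=p$.
\end{IEEEproof}

\subsection{Energy Consumption and the Policy $\omega$}\label{sec:consumption}

\begin{lemma}\label{le:tangent}
Part 1) of Theorem~\ref{th:main} holds, and $u=\omega(x)$ attains the supremum in \eqref{eq:split} for every $x\ge0$.
\end{lemma}

\begin{IEEEproof}
For $y\ge0$ and $i\ge0$, define $a_i(y)\in[0,y]$ by
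\begin{equation}\label{eq:a}
r'(a_i(y))=\bigl(q^{-i}r'(y)\bigr)\wedge r'(0).
\end{equation}
Then $a_i(y)=\kappa_{1/q^i}(y)$ for $i\le L(y)$, and $a_i(y)=0$ for $i\ge L(y)$.
So both sums in \eqref{eq:eta} equal $\sum_{i\ge0}a_i(y)$.
Each $a_i$ is continuous and nondecreasing, $a_0(y)=y$, and only finitely many $a_i$ are nonzero on any bounded interval.
Hence $\eta$ is continuous and strictly increasing, with $\eta(0)=0$ and $\eta(y)\ge y$.
Its inverse $\omega$ is therefore continuous on $\nnreal$ with $0\le\omega(x)\le x$, which proves part 1).

Fix $x$, let $y=\omega(x)$, and write $a_i$ for $a_i(y)$, so that $\sum_i a_i=x$.
By \eqref{eq:a}, $q^ir'(a_i)\le r'(y)$, with equality if $a_i>0$.
Since $r$ lies below its tangents, every $z_i\ge0$ satisfies
\begin{equation}\label{eq:tangent}
\begin{split}
q^i[r(z_i)-r(a_i)]&\le q^ir'(a_i)(z_i-a_i)\\
&\le r'(y)(z_i-a_i).
\end{split}
\end{equation}
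If $(z_i)$ is an allocation of $x$, the last expression has a nonpositive sum over $i$.
So $(a_i)$ attains the supremum in \eqref{eq:V}, and its first term $a_0=\omega(x)$ attains the one in \eqref{eq:split}.
\end{IEEEproof}

\subsection{The Saddle Point}\label{sec:saddle}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Parts 2) and 3) remain.

2) Take any $\pi\in\Pi$ and $Q\in\family$, and let $v_t=q\expect V(B_{t^-})$.
Then $v_1=0$ and $0\le v_t\le qV(c)$.
Since $X_t$ is independent of $B_{t^-}$, Lemma~\ref{le:chord} gives
\begin{equation}\label{eq:step1}
\expect V(B_t)\ge pV(c)+v_t,
\end{equation}
with equality if $Q=\bernoulli_p$.
By \eqref{eq:split} and Lemma~\ref{le:tangent},
\begin{equation}\label{eq:step2}
\expect V(B_t)\ge\expect r(U_t)+v_{t+1},
\end{equation}
with equality if $\pi=\omega$.
Thus $\expect r(U_t)$ is at most $pV(c)+v_t-v_{t+1}$ if $Q=\bernoulli_p$, and at least this number if $\pi=\omega$.
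Summing over $t$, we obtain
\begin{align}
\sum_{t=1}^n\expect r(U_t)&\le npV(c)&&\text{if $Q=\bernoulli_p$},\notag\\
\sum_{t=1}^n\expect r(U_t)&\ge npV(c)-qV(c)&&\text{if $\pi=\omega$}.\label{eq:lower}
\end{align}
Therefore $\avg(\pi,\bernoulli_p)\le pV(c)\le\avg(\omega,Q)$ for all $\pi$ and $Q$.
In particular $\avg(\omega,\bernoulli_p)=pV(c)$, which proves \eqref{eq:saddle}.
Maximin optimality follows because
\[
\inf_{Q\in\family}\avg(\pi,Q)\le\avg(\pi,\bernoulli_p)\le\inf_{Q\in\family}\avg(\omega,Q).
\]

3) Let $w=1+\gamma\omega(x)$.
For the reward \eqref{eq:awgn}, definition \eqref{eq:a} reads $\gamma a_i(\omega(x))=(wq^i-1)_+$.
So for every $m\ge1$,
\[
\gamma x=\sum_{i\ge0}(wq^i-1)_+\ge\sum_{i=0}^{m-1}(wq^i-1),
\]
that is,
\[
w\le w_m\eqdef\frac{p(\gamma x+m)}{1-q^m}.
\]
Equality holds for $m=k$, the least positive integer with $wq^k<1$.
Condition \eqref{eq:test} is equivalent to $w_mq^m<1$.
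It holds for $m=k$, and it fails for $1\le m<k$ because then $w_mq^m\ge wq^m\ge1$.
Hence $N=k$ and $w=w_N$, as claimed.
\end{IEEEproof}

\subsection{Further Consequences}\label{sec:further}

The proof is now complete.
We add some comments on its hypotheses.

\begin{remark}[A reward that is not regular]
Let $r$ be the water-filling capacity of two parallel AWGN channels with noise powers $1$ and $3$.
Then $r'(u)=1/(2+2u)$ for $u\le2$ and $r'(u)=1/(4+u)$ for $u\ge2$.
The function $\kappa_2(y)$ equals $(y-1)/2$ on $[1,2]$ and $y/4$ on $[2,4]$, so $r$ is not regular.
For $p=1/2$, the slope of $\omega$ is $2/3$ on $[1,5/2]$ and $4/5$ on $[5/2,5]$.
When $c>5/2$, this policy is not concave and the argument of \cite{YC} does not apply, but Theorem~\ref{th:main} does.
\end{remark}

\begin{remark}[Dependent arrivals]
Suppose only that $\expect[X_t\wedge c\mid X^{t-1}]\ge pc$ almost surely for all $t$.
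Apply \eqref{eq:chord} with $b=B_{t^-}$ and $X=X_t\wedge c$, and condition on $X^{t-1}$.
The right side of \eqref{eq:chord} is affine and nondecreasing in $\theta$, so \eqref{eq:step1} still holds, and so does \eqref{eq:lower}.
Thus $\omega$ earns at least $pV(c)$ per slot in the long run for all such processes.
\end{remark}

For regular rewards, the argument of \cite{YC} yields two facts about $\omega$ beyond the statement of the main theorem.
The present method recovers them as well, as shown in the appendix.

\begin{proposition}[cf.\ {\cite[Sec.~III]{YC}}]\label{pr:finite}
If $r$ is regular, then $\eta$ is convex.
Moreover, for each $n\ge1$ and each fixed initial level $B_{1^-}=b\in[0,c]$, the reward $\sum_{t=1}^n\expect r(U_t)$ of $\omega$ is minimized over $Q\in\family$ by $\bernoulli_p$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The maximin theorem of Yang and Chen follows from two lower bounds on the single quantity $\expect V(B_t)$.
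Bernoulli arrivals make the first one tight, and the policy $\omega$ makes the second one tight.
The argument identifies the maximin value as $pV(c)$, needs no convexity of $\kappa_s$, and extends the worst-case guarantee to dependent arrivals with a lower bound on the conditional mean.

\appendices

\section{Proof of Proposition~\ref{pr:finite}}

This appendix is not used in the proof of Theorem~\ref{th:main}.

The continuous nondecreasing function $a_1$ equals $\kappa_{1/q}$ where it is positive, so it is convex by regularity.
By \eqref{eq:a}, $a_{i+1}=a_i\circ a_1$.
Hence all $a_i$ are convex, $\eta$ is convex, and $\omega$ is concave.
The function
\[
\bar\omega(x)\eqdef x-\omega(x)=\eta(a_1(\omega(x)))
\]
is then convex and nondecreasing, as is its $k$th iterate $\bar\omega^{(k)}$.
The same identity gives $\omega\circ\bar\omega=a_1\circ\omega$, and so $\omega\circ\bar\omega^{(i)}=a_i\circ\omega$.
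Consequently
\[
S_k(x)\eqdef\sum_{i=0}^{k-1}a_i(\omega(x))=x-\bar\omega^{(k)}(x)
\]
is nondecreasing and concave.

Define $V_k$ as in \eqref{eq:V}, keeping only the terms $i<k$.
Like $V$, it is nondecreasing and concave.
Summing \eqref{eq:tangent} over $i<k$ shows that
\[
W_k(x)\eqdef\sum_{i=0}^{k-1}q^ir(a_i(\omega(x)))=V_k(S_k(x)).
\]
So $W_k$ is nondecreasing and concave, and Lemma~\ref{le:chord} holds with $W_k$ in place of $V$.
Also, $W_0=0$ and $W_k(x)=r(\omega(x))+qW_{k-1}(\bar\omega(x))$.
Under $\omega$, with $k=n-t+1$, we get
\begin{multline*}
\expect r(U_t)+q\expect W_{k-1}(B_{(t+1)^-})=\expect W_k(B_t)\\
\ge pW_k(c)+q\expect W_k(B_{t^-}).
\end{multline*}
Summing over $t$ gives
\[
\sum_{t=1}^n\expect r(U_t)\ge qW_n(b)+p\sum_{k=1}^nW_k(c),
\]
with equality for $Q=\bernoulli_p$.\hfill\IEEEQED

\end{document}
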